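\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The number of reconstructions of a function]{The number of reconstructions of a function from its identification minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of nonequivalent functions that can share a deck of identification minors is studied. Over every finite domain, this number is shown to be at most exponential in the arity, and exponentially large families with a common deck are constructed. The classification of the clones of Boolean functions by Couceiro, Lehtonen and Sch\"olzel is thereby made quantitative: the largest number of nonequivalent $n$-ary members of a clone that share a deck is either $1$ for all $n \geq 4$, or $2^{\Theta(n)}$.
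\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a reconstruction problem one is shown the isomorphism types of certain parts of an object and has to identify the object. The prototype is the conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} on graphs and their vertex-deleted subgraphs. Its analogues for directed graphs and for hypergraphs are false, by the work of Stockmeyer~\cite{Stockmeyer} and Kocay~\cite{Kocay}. When reconstruction fails, it is natural to ask how many objects remain consistent with the data.

We consider this question for functions $f \colon A^n \to B$. The data, called the deck of $f$, are the functions obtained by identifying two arguments of $f$, each known only up to a permutation of its arguments. This reconstruction problem is due to Lehtonen~\cite{Lehtonen}, who proved that totally symmetric functions of large arity are reconstructible. Couceiro, Lehtonen and Sch\"olzel~\cite{CLS} classified the clones of Boolean functions. If a clone consists of conjunctions, of disjunctions, or of affine functions (constants being allowed), then its members of arity at least $4$ are reconstructible. Every other clone contains pairs of nonequivalent functions with the same deck, of arbitrarily high arity. The same authors later showed that the classification is unchanged if the multiplicities in the deck are ignored~\cite{CLSset}.

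The infinite families in~\cite{CLS} consist of pairs of functions. In the other direction, a Boolean function is determined by three of its identification minors once their arguments are labelled, so at most $2^{O(n \log n)}$ nonequivalent functions share a deck. We are not aware of better bounds on either side.

We show that the true order of growth is exponential. In each clone on the negative side of the classification, and for all large $n$, the largest number of nonequivalent $n$-ary members with a common deck lies between $2^{n/4 - o(n)}$ and $2^{9n}$ (Theorem~\ref{thm:main}). Moreover, each such clone contains two nonequivalent functions with the same deck in every arity $n \geq 7$. For self-dual monotone functions, the infinite family in~\cite{CLS} covers the arities congruent to $2$ modulo $4$. The order of growth $2^{\Theta(n)}$ is also correct for arbitrary functions on any finite domain (Theorem~\ref{thm:general}). We do not determine the base of the exponential.

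Our constructions start from an idea of~\cite{CLS}, which is akin to the parity gadgets of Cai, F\"urer and Immerman~\cite{CFI}. The arguments come in couples, a parity condition is imposed on the transversals of the couples, and in each identification minor the parity can be corrected by an exchange within a couple. We replace the parity by a coset of a linear code, and arrange that about half of the couples become free to be exchanged.

For the upper bound, we show that every function has a minor, obtained by identifying boundedly many arguments, whose invariance group has at most exponential index over the part that it shares with the invariance group of the function. Shearer's inequality~\cite{CGFS} turns this into a bound on the number of reconstructions. The group theory needed is elementary. It uses stabiliser chains with large orbits, in the manner of Babai~\cite{Babai}, Pyber~\cite{Pyber}, and Helfgott and Seress~\cite{HS}.

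The paper is arranged as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:lower} contains the constructions and Section~\ref{sec:upper} the upper bound. These are combined in Section~\ref{sec:post} into our theorem on clones. Larger domains are treated in Section~\ref{sec:further}, and Sperner systems and hypergraphs in Section~\ref{sec:hyper}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General}

Throughout, $A$ is a finite set with $k \geq 2$ elements, and $B$ is any set with at least two elements. We write $[n] = \{1, \dots, n\}$ and $\log = \log_2$. In asymptotic notation, $k$ is fixed and $n$ tends to infinity.

Arguments are indexed by a set $X$ with $n$ elements, so a tuple is a map $a \colon X \to A$. For $\sigma \in \Sym(X)$ we write $a\sigma$ for $a \circ \sigma$. For $Y \subseteq X$, we regard $\Sym(Y)$ as a subgroup of $\Sym(X)$. The pointwise stabiliser of $Y$ in a group $G \leq \Sym(X)$ is denoted by $G_{(Y)}$. Its index in $G$ is at most $n^{\card{Y}}$.

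We will use three standard facts.
\begin{itemize}
\item A sum of at most $s$ independent $\{0,1\}$-valued random variables differs from its mean by more than $\Delta$ with probability at most $2\exp(-2\Delta^2/s)$ (Hoeffding~\cite{Hoeffding}).
\item A list of $s$ independent uniformly random vectors of $\FF^d$ fails to span $\FF^d$ with probability at most $2^{d-s}$, and it is linearly dependent with probability at most $2^{s-d}$.
\item Let $\cl{X}$ be a finite set of maps on a finite set $D$, and let $D_1, \dots, D_s$ be subsets of $D$ that cover every point at least $c$ times. If $\cl{X}_i$ is the set of restrictions of members of $\cl{X}$ to $D_i$, then $\card{\cl{X}}^c \leq \prod_i \card{\cl{X}_i}$ (Shearer~\cite{CGFS}).
\end{itemize}

\subsection{Functions and identification minors}

For $f \colon A^X \to B$ and $\sigma \in \Sym(X)$, let $f^\sigma(a) = f(a\sigma)$. Two functions of the same arity are \emph{equivalent}, written $f \equiv g$, if they differ only by a bijection between their arguments.

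For $T \subseteq X$, let $D_T$ be the set of tuples that are constant on $T$. If $I$ is a two-element subset of $X$, then the restriction of $f$ to $D_I$ is a function of $n-1$ arguments, the \emph{identification minor} $f_I$. The equivalence classes of the functions $f_I$ are the \emph{cards} of $f$, and the multiset of the $\binom{n}{2}$ cards is its \emph{deck}. Functions with the same deck are \emph{hypomorphic}. If $f_I \equiv g_I$ for all $I$, then $f$ and $g$ are \emph{strongly hypomorphic}. A function is \emph{reconstructible} if all functions hypomorphic to it are equivalent to it.

\begin{definition}
For a class $\cl{C}$ of functions from powers of $A$ to $B$, let $r_{\cl{C}}(n)$ be the largest number of pairwise nonequivalent $n$-ary members of $\cl{C}$ that have the same deck.
\end{definition}

\subsection{Clones}

A \emph{clone} on $\{0,1\}$ is a composition-closed class of Boolean functions containing the projections. We identify a tuple in $\{0,1\}^X$ with a subset of $X$, and call it a \emph{true point} or a \emph{false point} of $g$ according to the value of $g$. The \emph{dual} of $g$ is given by $g^{\mathrm{d}}(S) = 1 - g(X \setminus S)$.

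As in~\cite{CLS}, the clones $\Lambda$, $V$ and $L$ are generated by the constants together with conjunction, disjunction and addition modulo $2$, respectively. The clone $SM$ consists of the monotone functions with $g = g^{\mathrm{d}}$. The clone $M_cU_\infty$ consists of the nonconstant monotone functions whose true points have a common element, and $M_cW_\infty$ consists of their duals. By Post's description of all clones~\cite{Post}, a clone contained in none of $\Lambda$, $V$, $L$ contains one of $SM$, $M_cU_\infty$, $M_cW_\infty$.

\begin{theorem}[{Couceiro, Lehtonen, Sch\"olzel~\cite[Theorem~5.4]{CLS}}]
\label{thm:CLS}
Every member of $\Lambda$, $V$ or $L$ of arity at least $4$ is reconstructible. A clone contained in none of these three has nonequivalent strongly hypomorphic members of arbitrarily high arity.
\end{theorem}

\section{Families of hypomorphic functions}
\label{sec:lower}

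All functions in this section are Boolean. We first construct monotone functions with two additional properties, which will allow us to move them into the clones $SM$, $M_cU_\infty$ and $M_cW_\infty$.

\begin{definition}
A \emph{test} is an equation of the form $x_v = x_w$, $x_v = 0$ or $x_v = 1$, where $v, w \in X$ are distinct. Functions $g$ and $h$ are \emph{matched} if for every test there is a permutation $\sigma$ that fixes the arguments occurring in the test, such that $g(x\sigma) = h(x)$ for all $x$ satisfying the test.

A function is \emph{thin} if it is monotone, it is $0$ on all sets of size at most $1$, it is $1$ on all sets of size at least $n-1$, and it has fewer than $2^{n-1}$ true points.
\end{definition}

Matched functions are in particular strongly hypomorphic.

\subsection{The building blocks}
\label{sub:blocks}

Let $n \geq 6$ and $m = \lfloor n/2 \rfloor$. Let $X$ consist of $1, \dots, m, 1', \dots, m'$, and of one more element $u$ if $n$ is odd. We call $\{p, p'\}$ the $p$-th \emph{couple}. For $\gamma \in \FF^m$, let $\tau_\gamma$ be the permutation that exchanges $p$ and $p'$ whenever $\gamma_p = 1$ and fixes all other elements. The \emph{transversals} are the sets
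\[
F_\xi = \{p : \xi_p = 1\} \cup \{p' : \xi_p = 0\} \qquad (\xi \in \FF^m).
\]
Thus $\tau_\gamma(F_\xi) = F_{\xi + \gamma}$.

\begin{definition}
\label{def:gc}
Suppose that we are given
\begin{itemize}
\item for each $j \in [m]$, a set $Y_j$ that is a union of couples other than the $j$-th, possibly together with $u$;
\item a family $\cl{Q}$ of subsets of $X$ that is invariant under every $\tau_\gamma$;
\item a linear map $\lambda \colon \FF^m \to \FF^d$.
\end{itemize}
Put $S_j = Y_j \cup \{j\}$ and $S'_j = Y_j \cup \{j'\}$. Assume that the transversals, the sets $S_j$ and $S'_j$, and the members of $\cl{Q}$ are distinct and form an antichain $\cl{S}$. For $c \in \FF^d$, let $g_c$ be the function whose true points are the proper supersets of members of $\cl{S}$, the members of $\cl{Q}$, the sets $S_j$, and the transversals $F_\xi$ with $\lambda(\xi) = c$.
\end{definition}

Each $g_c$ is monotone. Since $\cl{S}$ is an antichain, the sets $S'_j$ and the transversals with $\lambda(\xi) \neq c$ are false points. Every set of size at least $n-1$ properly contains a transversal and is therefore a true point.

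For a test $\Phi$, let $J(\Phi)$ be the set of all $j \in [m]$ such that neither $j$ nor $j'$ occurs in $\Phi$ and $S_j$ violates $\Phi$. For these $j$, the set $S'_j$ violates $\Phi$ too. The tests satisfied by no transversal are $x_p = x_{p'}$ and $x_u = 1$. We call all other tests \emph{relevant}.

\begin{lemma}
\label{lem:matched}
Assume that for every relevant test $\Phi$, the vectors supported on $J(\Phi)$ are mapped by $\lambda$ onto $\FF^d$. Then any two of the functions $g_c$ are matched.
\end{lemma}

\begin{proof}
The functions $g_c$ and $g_{c'}$ differ only on transversals, so the identity permutation serves for every test that is not relevant. For a relevant test $\Phi$, choose $\gamma$ supported on $J(\Phi)$ with $\lambda(\gamma) = c + c'$. Then $\tau_\gamma$ fixes the arguments occurring in $\Phi$, and it preserves $\cl{S}$ and $\cl{Q}$. Also $g_c(F_{\xi+\gamma}) = g_{c'}(F_\xi)$ for all $\xi$. Hence $g_c(x\tau_\gamma) = g_{c'}(x)$, unless $x$ is $S_j$ or $S'_j$ with $\gamma_j = 1$. These exceptional sets violate $\Phi$.
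\end{proof}

\subsection{Construction for monotone functions}

\begin{proposition}
\label{prop:many}
For all sufficiently large $n$, there are $2^{n/4 - O(\sqrt{n \log n})}$ thin $n$-ary functions that are pairwise matched and pairwise nonequivalent.
\end{proposition}

\begin{proof}
Let $\Delta = \sqrt{2m \ln m}$ and $d = \lfloor m/2 - 2\Delta \rfloor$. Form $Y_j$ by including each couple other than the $j$-th, and also $u$ if present, with probability $1/2$, all choices being independent. If $\Phi$ is a relevant test, then each of the at least $m-2$ indices whose couples do not occur in $\Phi$ belongs to $J(\Phi)$ with probability $1/2$, independently of the others. There are $O(m^2)$ tests. By Hoeffding's inequality and the union bound, we can fix the sets $Y_j$ so that
\begin{enumerate}
\item $\card{J(\Phi)} \geq m/2 - 1 - \Delta$ for every relevant test $\Phi$;
\item the number of couples in each $Y_j$ is within $1 + \Delta$ of $m/2$;
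\item for all $i \neq j$, some couple other than the $i$-th lies in $Y_j$ and not in $Y_i$.
\end{enumerate}
Indeed, the last condition fails for given $i$ and $j$ with probability $(3/4)^{m-2}$. By (1), a random $\lambda$ violates the hypothesis of Lemma~\ref{lem:matched} for a given test with probability at most $2^{1-\Delta}$. We can therefore fix a $\lambda$ that satisfies it for all relevant tests.

Let $\cl{Q}$ consist of the sets that avoid $u$ and, for some $p < q$, contain the $p$-th couple, miss the $q$-th couple, and contain exactly one element of every other couple. The transversals and the members of $\cl{Q}$ all have size $m$, contain at most one couple, and miss at most one couple. By (2), each $S_j$ and $S'_j$ contains at least two couples and misses at least two. Together with (3), this shows that $\cl{S}$ is an antichain. The $2^d$ functions $g_c$ are thus defined, and they are pairwise matched.

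A true point of $g_c$ either misses at most one couple or contains some $Y_j$. So there are at most $O(m3^m) + 2^{m + O(\Delta)} = o(2^n)$ true points, each of size at least $2$. Hence $g_c$ is thin.

It remains to prove nonequivalence. A true point of size $m$ is a member of $\cl{Q}$, or one of $2^{m-d}$ transversals, or a superset of some $Y_j$. By (2), there are at most $m\,n^{2 + 2\Delta} = 2^{o(m)}$ sets of the last kind. Consequently, an element of the $p$-th couple lies in
\[
(m-p)\,2^{m-2} + \binom{m-1}{2} 2^{m-3} + o(2^m)
\]
true points of size $m$, while $u$ lies in $o(2^m)$ of them. These estimates are uniform in $p$ and $c$. So if $g_c^\sigma = g_{c'}$, then $\sigma$ preserves every couple, that is, $\sigma = \tau_\gamma$ for some $\gamma$. Since $S_j$ is a true point and $S'_j$ a false point of both functions, $\gamma = 0$. Hence $c = c'$.
\end{proof}

For small $n$ we use an explicit choice of the data. When $n$ is even, it is modelled directly on the systems $\cl{M}^m_1$ and $\cl{M}^m_2$ of~\cite{CLS}.

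\begin{proposition}
\label{prop:two}
For every $n \geq 6$, there are two nonequivalent thin $n$-ary functions that are matched.
\end{proposition}

\begin{proof}
Read indices modulo $m$. Let $Y_j$ be the complement of the union of the couples $j-1$ and $j$, let $\cl{Q} = \emptyset$, and let $\lambda(\xi) = \xi_1 + \dots + \xi_m \in \FF$. The sets $S_j$ and $S'_j$ contain a couple, and they miss the couple $j-1$ and no other. It follows that $\cl{S}$ is an antichain.

To apply Lemma~\ref{lem:matched}, we need $J(\Phi) \neq \emptyset$ for all relevant $\Phi$. For the test $x_u = 0$, every $j$ belongs to $J(\Phi)$. Let $v$ be in the $p$-th couple. For $x_v = 0$ take $j = p+2$. For $x_v = 1$, for $x_v = x_u$, and for $x_v = x_w$ with $w$ in a couple $q \notin \{p, p+1\}$, take $j = p+1$. As $m \geq 3$, this covers all cases after interchanging $v$ and $w$ if necessary. So $g_0$ and $g_1$ are matched.

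The true points of $g_c$ are the sets that meet every couple, except for $2^{m-1}$ transversals, and the $2m$ sets $S_j$ and $S_j \cup S'_j$. Their number is $2^{n-2m}3^m - 2^{m-1} + 2m$. This is $29$ for $n = 6$, $56$ for $n = 7$, and at most $(3/4)^m 2^n$ for $n \geq 8$. Hence both functions are thin.

Suppose that $g_0^\sigma = g_1$. If $u$ is present, it is the only argument that lies in no true point of size $m$, so $\sigma$ fixes it. The true points other than the sets $S_j$ cover all elements of $X \setminus \{u\}$ equally often. The sets $S_j$ cover each $p$ exactly $m-1$ times and each $p'$ exactly $m-2$ times. So $\sigma$ preserves $[m]$. But $g_1$ has $2^{m-1}$ more true points meeting $[m]$ in an odd number of elements than $g_0$ has, a contradiction.
\end{proof}

\subsection{Construction for separating and self-dual functions}

Let $y$ and $z$ be new arguments. For a thin function $g$, put
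\[
g^\wedge = y \wedge g, \qquad g^\vee = y \vee g, \qquad
g^* = (y \wedge z) \vee (y \wedge g) \vee (z \wedge g^{\mathrm{d}}).
\]
Then $g^\wedge \in M_cU_\infty$, $g^\vee \in M_cW_\infty$ and $g^* \in SM$. The first construction is used in~\cite{CLS}, and the third is a standard device in the study of monotone dualisation (see~\cite{BI}).

\begin{lemma}
\label{lem:lift}
Let $g$ and $h$ be thin, matched and nonequivalent. Then each of the pairs $(g^\wedge, h^\wedge)$, $(g^\vee, h^\vee)$ and $(g^*, h^*)$ consists of nonequivalent strongly hypomorphic functions.
\end{lemma}

\begin{proof}
If $I = \{v, w\} \subseteq X$, we use the permutation provided for the test $x_v = x_w$. It also serves for $g^{\mathrm{d}}$ and $h^{\mathrm{d}}$, because $D_I$ is closed under complementation.

If $I = \{y, v\}$ with $v \in X$, then computing $g^\wedge$ or $g^*$ on $D_I$ requires the values of $g$ only at tuples with $x_v = 1$. Computing $g^\vee$ on $D_I$ requires them only at tuples with $x_v = 0$, and the same holds for $g^*$ when $I = \{z, v\}$. In each case we use the permutation provided for that test. Finally, $g^*$ and $h^*$ both reduce to $y$ when $y = z$. This proves strong hypomorphism.

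Since $g$ is thin, $y$ is the only argument in all true points of $g^\wedge$, and $\{y\}$ is the only true point of $g^\vee$ of size $1$. The same holds for $h$. An equivalence within either of the first two pairs would therefore fix $y$ and give $g \equiv h$. Similarly, $\{y, z\}$ is the only true point of size $2$ of $g^*$ and of $h^*$. So $g^* \equiv h^*$ would give $g \equiv h$ or $g \equiv h^{\mathrm{d}}$. The latter is impossible, as $g$ has fewer than $2^{n-1}$ true points and $h^{\mathrm{d}}$ has more.
\end{proof}

Proposition~\ref{prop:two} and Lemma~\ref{lem:lift} produce members of $SM$ from arity $8$ on. The next example supplies arity $7$.

\begin{example}
\label{ex:seven}
Let $n = 7$, with indices read modulo $3$. For $c \in \FF$, let $\cl{K}_c$ consist of the four sets $F_\xi \cup \{u\}$ with $\xi_1 + \xi_2 + \xi_3 = c$ and the three sets $K_j = \{u, j, j+1, (j+1)'\}$. Let $f_c$ be obtained from the $7$-ary majority function by reversing its values at the members of $\cl{K}_c$ and at their complements. Clearly $f_c$ is self-dual. Any two members of $\cl{K}_c$ share at least two elements, so none contains the complement of another. Hence $f_c$ is monotone.

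If $I$ is a couple, then $f_0 = f_1$ on $D_I$. Otherwise there is a $j$ such that $I$ has one element in the couple $j+2$, and its other element is $u$ or lies in the couple $j+1$. The transposition $(j\;j')$ exchanges the two parity classes of transversals and fixes $K_{j+1}$ and $K_{j+2}$. Neither $K_j$, nor its image, nor their complements lie in $D_I$. So this transposition carries $(f_0)_I$ to $(f_1)_I$.

The family $\cl{K}_c$ is the set of false points of size $4$, and it covers $u$, $j$ and $j'$ seven, four and three times, respectively. An equivalence between $f_0$ and $f_1$ would thus preserve $\{1,2,3\}$. This set has an even intersection with every member of $\cl{K}_0$, but not with every member of $\cl{K}_1$. Hence $f_0 \not\equiv f_1$.
\end{example}

\section{Bounding the number of reconstructions}
\label{sec:upper}

We return to arbitrary functions $f \colon A^X \to B$. In this section $n$ is large, and
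\[
t = 2k-1, \qquad b = k(t-1) + 1, \qquad q = \binom{b}{t}, \qquad N = \lceil (\log n)^3 \rceil.
\]
By the choice of $b$, every map from a $b$-element set to $A$ is constant on some $t$-element subset. For $T \subseteq X$, define
\begin{align*}
\Gamma(f) &= \{\sigma \in \Sym(X) : f^\sigma = f\}, \\
\Gamma_T(f) &= \{\sigma \in \Sym(X \setminus T) : \text{$f^\sigma = f$ on $D_T$}\}, \\
\mu(f) &= \min_{\card{T} = t}\, [\Gamma_T(f) : \Gamma_T(f) \cap \Gamma(f)].
\end{align*}
We first bound the number of reconstructions in terms of $\mu$, and then show that $\mu$ is at most exponential.

\subsection{Assembling a function from its cards}

\begin{lemma}
\label{lem:glue}
Let $\cl{F}$ be a set of pairwise nonequivalent $n$-ary functions that have the same set of cards. If $\mu(f) \leq M$ for all $f \in \cl{F}$, then $\card{\cl{F}} \leq n^{O(1)} M^{2k-2}$.
\end{lemma}

\begin{proof}
After permuting arguments, we may assume that one set $T$ attains the minimum in the definition of $\mu(f)$ for all $f \in \cl{F}$. Let $I$ be a two-element subset of $T$. The orbit of $f|_{D_I}$ under $\Sym(X \setminus T)$ is determined by the card of $f_I$ and by the positions, in a fixed representative of this card, of the $t-1$ arguments that come from $T$. So there are at most $n^{t+1}$ possible orbits. Hence there is a subset $\cl{F}' \subseteq \cl{F}$ with $\card{\cl{F}} \leq n^{(t+1)\binom{t}{2}} \card{\cl{F}'}$ on which this orbit is constant for every $I \subseteq T$.

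Since $D_T \subseteq D_I$, we may apply elements of $\Sym(X \setminus T)$ so that all members of $\cl{F}'$ agree on $D_T$. They then have the same group $G = \Gamma_T(f)$. If $f, g \in \cl{F}'$ and $\sigma \in \Sym(X \setminus T)$ satisfy $g = f^\sigma$ on $D_I$, then restriction to $D_T$ shows that $\sigma \in G$.

Let $\cl{X}$ be the union of the $G$-orbits of the members of $\cl{F}'$. These orbits are disjoint. Let $M_0$ be the size of the smallest, so that $M_0 \leq M$ and $\card{\cl{X}} \geq M_0 \card{\cl{F}'}$. For each $I \subseteq T$, the restrictions to $D_I$ of the members of $\cl{X}$ form a single $G$-orbit. It is the image of each orbit in $\cl{X}$, so it has at most $M_0$ elements.

A tuple takes at most $k$ values on $T$, so it lies in $D_I$ for at least $t - k = k-1$ of the $(2k-1)(k-1)$ two-element sets $I \subseteq T$. Shearer's inequality gives $\card{\cl{X}} \leq M_0^{2k-1}$, whence $\card{\cl{F}'} \leq M_0^{2k-2}$.
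\end{proof}

\subsection{Large permutation groups}

\begin{definition}
Let $H \leq \Sym(X)$ and $0 < \theta < 1$. A \emph{$\theta$-run} of $H$ is a sequence $(v_1, \dots, v_\ell)$ of distinct points of one $H$-orbit $O$ such that, for each $j$, the orbit of $v_j$ under $H_{(\{v_1, \dots, v_{j-1}\})}$ has more than $\theta \card{O}$ elements.
\end{definition}

\begin{lemma}
\label{lem:runs}
Let $E$ be the set of points of a $\theta$-run of $H$ of length $\ell$.
\begin{enumerate}
\item[(i)] If $\theta = 1/2$, then any two subsets of $E$ of the same size lie in the same $H$-orbit.
\item[(ii)] If $\theta = 2^{-1/\ell}$, then every permutation of $E$ is induced by an element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subsequences of runs and images of runs under $H$ are runs. It therefore suffices to show that any two $1/2$-runs in $O$ of the same length lie in the same $H$-orbit. By induction, we may assume that they differ only in their last entries. Under the stabiliser of the common entries, each last entry has an orbit containing more than half of $O$. These two orbits meet, so they are equal.

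(ii) The $H$-orbit of the run has more than $\theta^\ell \card{O}^\ell = \card{O}^\ell/2$ elements, and so does the orbit of any rearrangement of the run. Again the two orbits are equal.
\end{proof}

\begin{lemma}
\label{lem:greedy}
Suppose that no subgroup of $G \leq \Sym(X)$ has a $\theta$-run of length $\ell \geq 2$, and let $c = (\ell-1)/(1-\theta)$. Then for every $i \in [n]$ there is a set of $i-1$ points whose pointwise stabiliser in $G$ has no orbit with more than $cn/i$ elements. Moreover, $\card{G} \leq (ec)^n$.
\end{lemma}

\begin{proof}
Enumerate $X$ as $v_1, \dots, v_n$ so that each $v_i$ lies in a largest orbit of $G_i = G_{(\{v_1, \dots, v_{i-1}\})}$. Let $s_i$ be the size of this orbit. Then $s_1 \geq \dots \geq s_n$ and $\card{G} = s_1 \cdots s_n$.

Fix $i$, and for $j \geq 0$ let $P_j$ be the set of all $h \leq i$ with $s_i\theta^{-j} \leq s_h < s_i\theta^{-j-1}$. Suppose that $P_j \neq \emptyset$, and let $H = G_{\min P_j}$. All $H$-orbits have fewer than $s_i\theta^{-j-1}$ elements. The points $v_h$ with $h \in P_j$ lie in $H$-orbits of size at least $s_i\theta^{-j}$, and there are at most $n\theta^j/s_i$ such orbits. Those of the points that lie in one such orbit $O$ form a $\theta$-run of $H$. Indeed, the stabiliser in $H$ of the ones preceding $v_h$ contains $G_h$, and $s_h > \theta\card{O}$. Hence $\card{P_j} \leq (\ell-1)n\theta^j/s_i$.

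Summing over $j$ gives $i \leq cn/s_i$, which is the first claim. Consequently, $\card{G} \leq (cn)^n/n! \leq (ec)^n$.
\end{proof}

\begin{proposition}
\label{prop:groups}
Every group $G \leq \Sym(X)$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(i)] $\card{G} \leq (2e(b-1))^n \, 2^{O(n/\log n)}$.
\item[(ii)] There are a set $W$ of $O((\log n)^{11})$ points, none fixed by $G$, and disjoint $b$-element subsets $E_1, \dots, E_N$ of $W$ with the following property. For each $i$, any $t$-element subset of $E_i$ can be mapped onto any other by an element of $G$ that preserves $W$ and fixes $E_1 \cup \dots \cup E_{i-1}$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w = bN$. Suppose first that a subgroup of $G$ has a $2^{-1/w}$-run of length $w$. Let $W$ be its set of points, split arbitrarily into $N$ sets of size $b$. Then (ii) holds by Lemma~\ref{lem:runs}(ii).

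Otherwise we apply Lemma~\ref{lem:greedy} with $i = \lceil n/(\log n)^2 \rceil$. As $1 - 2^{-1/w} \geq 1/(2w)$, we obtain a subgroup $H_1$ of index at most $2^{n/\log n}$ whose orbits have at most $2w^2(\log n)^2$ elements. For $i = 1, \dots, N$, as long as some subgroup of $H_i$ has a $1/2$-run of length $b$, let $E_i$ be the set of points of such a run, and put $H_{i+1} = (H_i)_{(E_i)}$. The sets $E_i$ are disjoint, because $H_i$ fixes no point of $E_i$.

If all $N$ sets can be chosen, let $W$ be the union of the $H_1$-orbits that contain them. Then $H_1$ preserves $W$, and (ii) holds by Lemma~\ref{lem:runs}(i). If the process stops at $H_i$, then $\card{H_i} \leq (2e(b-1))^n$ by Lemma~\ref{lem:greedy}, and $[H_1 : H_i] \leq n^{bN}$. This gives (i).
\end{proof}

\subsection{Invariance groups of minors}

Fix $f$ and a $t$-element set $T$, and let $G = \Gamma_T(f)$. Suppose that $G$ satisfies condition (ii) of Proposition~\ref{prop:groups}. Then $W \cap T = \emptyset$, and we put $Y = X \setminus (T \cup W)$. For $\cl{A} \subseteq A^W$, define the group
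\[
K(\cl{A}) = \{\sigma \in \Sym(Y) : \text{$f(a\sigma) = f(a)$ for all $a \in D_T$ with $a|_W \in \cl{A}$}\}.
\]
Thus $K(\emptyset) = \Sym(Y)$, $K(A^W) = G_{(W)}$ and $K(\cl{A} \cup \cl{B}) = K(\cl{A}) \cap K(\cl{B})$. For $S \subseteq W$, let $\cl{D}_S$ be the set of tuples in $A^W$ that are constant on $S$. The next lemma says that, for a suitable $i$, identifying $t$ further arguments inside $E_i$ creates few new symmetries.

\begin{lemma}
\label{lem:key}
There is an $i \in [N]$ such that $[K(\cl{D}_S) : G_{(W)}] \leq 2^{O(n/\log n)}$ for all $t$-element subsets $S$ of $E_i$.
\end{lemma}

\begin{proof}
Put $\rho(\cl{A} \mid \cl{B}) = \log\, [K(\cl{B}) : K(\cl{A} \cup \cl{B})]$. This number is either $0$ or at least $1$, and it is at most $R = n \log n$. It does not increase when $\cl{B}$ is enlarged, and
\begin{equation}
\label{eq:chain}
\rho(\cl{A} \cup \cl{A}' \mid \cl{B}) = \rho(\cl{A} \mid \cl{B}) + \rho(\cl{A}' \mid \cl{A} \cup \cl{B}).
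\end{equation}
In particular, $\rho$ is subadditive in its first argument.

If $\gamma \in G$ preserves $W$, then it preserves $Y$ and acts on $A^W$. From $f^\gamma = f$ on $D_T$ we get $K(\cl{A}\gamma) = \gamma^{-1}K(\cl{A})\gamma$. Hence $\rho(\cl{A}\gamma \mid \cl{B}\gamma) = \rho(\cl{A} \mid \cl{B})$.

Choose a $t$-element subset $T_i$ of each $E_i$. For a word $\eta \in \{0,1\}^i$ with $0 \leq i \leq N$, let $Z_\eta$ be the set of tuples in $A^W$ that, for each $j \leq i$, are constant on $T_j$ if and only if $\eta_j = 0$. Let $Z_{<\eta}$ be the union of the sets $Z_\zeta$ over the words $\zeta$ of the same length that precede $\eta$ lexicographically. Define the weight of $\eta$ by
\[
\omega(\eta) = \rho(Z_\eta \mid Z_{<\eta}).
\]
By \eqref{eq:chain}, we have $\omega(\eta) = \omega(\eta 0) + \omega(\eta 1)$. So the weights of the words of length $N$ add up to at most $R$.

Let $\eta$ have length $i-1$, where $i \in [N]$. The elements of $G$ provided by condition (ii) for the index $i$ fix $T_1, \dots, T_{i-1}$ pointwise, so they preserve $Z_\eta$ and $Z_{<\eta}$. Therefore, for each of the $q$ subsets $S \subseteq E_i$ of size $t$,
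\[
\rho(Z_\eta \cap \cl{D}_S \mid Z_{<\eta}) = \rho(Z_\eta \cap \cl{D}_{T_i} \mid Z_{<\eta}) = \omega(\eta 0).
\]
The sets $\cl{D}_S$ cover $A^W$, so subadditivity gives $\omega(\eta) \leq q\,\omega(\eta 0)$. That is,
\[
\omega(\eta 1) \leq (1 - 1/q)\,\omega(\eta).
\]
A word with $j$ ones thus has weight at most $Re^{-j/q}$. Since nonzero weights are at least $1$, a word of nonzero weight has at most $q \ln R$ ones. Letting $\eta$ range over $\{0,1\}^N$, we obtain
\[
\sum_{i=1}^{N} \; \sum_{\eta :\, \eta_i = 1} \omega(\eta) \leq qR \ln R.
\]
Choose $i$ for which the inner sum is at most $qR\ln R/N = O(n/\log n)$. By \eqref{eq:chain},
\[
\log\,[K(\cl{D}_{T_i}) : G_{(W)}] = \sum_{\eta} \rho(Z_\eta \mid \cl{D}_{T_i} \cup Z_{<\eta}) \leq \sum_{\eta :\, \eta_i = 1} \omega(\eta),
\]
because the terms with $\eta_i = 0$ vanish. This proves the claim for $S = T_i$. For the other $t$-element subsets $S$ of $E_i$, the group $K(\cl{D}_S)$ is conjugate to $K(\cl{D}_{T_i})$ and so has the same order.
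\end{proof}

\begin{proposition}
\label{prop:mu}
Every $f \colon A^X \to B$ satisfies $\mu(f) \leq (4ek(k-1))^n \, 2^{O(n/\log n)}$.
\end{proposition}

\begin{proof}
Choose a $t$-element set $T$ for which $G = \Gamma_T(f)$ has the least possible order. If $G$ satisfies condition (i) of Proposition~\ref{prop:groups}, we are done, since $b - 1 = 2k(k-1)$. Otherwise take $i$ from Lemma~\ref{lem:key}.

For a $t$-element subset $S$ of $E_i$, let $H_S = \Gamma_S(f) \cap \Sym(Y)$. By the choice of $T$,
\[
\card{H_S} \geq \card{\Gamma_S(f)}\,n^{-t-\card{W}} \geq \card{G}\,n^{-t-\card{W}}.
\]
Both $H_S$ and $G_{(W)}$ are subgroups of $K(\cl{D}_S)$, whose order is at most $2^{O(n/\log n)}\card{G}$. Hence
\[
[G_{(W)} : G_{(W)} \cap H_S] \leq [K(\cl{D}_S) : H_S] \leq 2^{O(n/\log n)}.
\]
There are $q$ sets $S$, and $q$ is a constant. So the intersection of $G_{(W)}$ with all the groups $H_S$ has index $2^{O(n/\log n)}$ in $G_{(W)}$, and hence also in $G$. Every tuple in $A^X$ is constant on one of the sets $S$, so this intersection is contained in $\Gamma(f)$. Thus $\mu(f) \leq 2^{O(n/\log n)}$ in this case.
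\end{proof}

Lemma~\ref{lem:glue} and Proposition~\ref{prop:mu} together give the result of this section.

\begin{theorem}
\label{thm:upper}
The number of pairwise nonequivalent functions $A^n \to B$ with a given set of cards is at most
\[
(4ek(k-1))^{(2k-2)n} \, 2^{O(n/\log n)}.
\]
The implied constant depends only on $k = \card{A}$.
\end{theorem}

\section{The number of reconstructions in Post classes}
\label{sec:post}

We can now state the quantitative form of Theorem~\ref{thm:CLS}.

\begin{theorem}
\label{thm:main}
For each clone $\cl{C}$ of Boolean functions, one of the following holds.
\begin{enumerate}
\item[(i)] $\cl{C}$ is contained in $\Lambda$, $V$ or $L$, and $r_{\cl{C}}(n) = 1$ for all $n \geq 4$.
\item[(ii)] $r_{\cl{C}}(n) \geq 2$ for all $n \geq 7$, and for all sufficiently large $n$,
\[
2^{n/4 - O(\sqrt{n \log n})} \leq r_{\cl{C}}(n) \leq 2^{9n}.
\]
\end{enumerate}
In case (ii), the lower bounds are witnessed by strongly hypomorphic functions, and the upper bound holds even for functions that have merely the same set of cards.
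\end{theorem}

\begin{proof}
If $\cl{C}$ is contained in $\Lambda$, $V$ or $L$, then (i) holds by Theorem~\ref{thm:CLS}. Otherwise $\cl{C}$ contains $M_cU_\infty$, $M_cW_\infty$ or $SM$. We apply Lemma~\ref{lem:lift} to the functions of Propositions~\ref{prop:many} and~\ref{prop:two}, taken with arity $n-1$ in the first two cases and with arity $n-2$ in the third. This gives both lower bounds, except for $SM$ with $n = 7$, which is Example~\ref{ex:seven}. The upper bound is Theorem~\ref{thm:upper} with $k = 2$, since $(8e)^2 < 2^9$.
\end{proof}

The bound $n \geq 7$ cannot be lowered to $n \geq 5$, because the exhaustive search in~\cite[Appendix~B]{CLS} shows that nonequivalent monotone functions of arity $5$ have different decks. We leave open whether $\frac{1}{n}\log r_{\cl{C}}(n)$ converges in case (ii) and, if so, what its limit is.

\section{Functions on larger domains}
\label{sec:further}

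Theorem~\ref{thm:upper} applies to every finite domain. We complement it with a lower bound whose exponent grows linearly with the size of the domain.

\begin{proposition}
\label{prop:larger}
Let $k \geq 4$ and $\ell = \lfloor k/2 \rfloor$. There are at least $2^{(\ell-1)n/2 - o(n)}$ pairwise nonequivalent, strongly hypomorphic functions $A^n \to B$.
\end{proposition}

\begin{proof}
Assume that $[\ell] \times \FF \subseteq A$ and $\{0,1\} \subseteq B$. Let $X$, $m$ and $\tau_\gamma$ be as in Section~\ref{sub:blocks}. Let $P = [m]$ if $n$ is even and $P = [m] \cup \{u\}$ if $n$ is odd, and put $s = \lfloor \ell(m - m^{2/3}) \rfloor$.

For each $j \in [s]$, choose a map $\kappa_j \colon P \to [\ell]$ and a linear form $\lambda_j$ on $\FF^m$, all independently and uniformly at random. For distinct $p, p^* \in P$, let $J(p,p^*) = \{j : \kappa_j(p) = \kappa_j(p^*)\}$. With probability tending to $1$, the maps $\kappa_j$ are distinct and, by Hoeffding's inequality, every set $J(p,p^*)$ has at most $m - m^{2/3}/2$ elements. The vectors of $\FF^m$ that vanish in the coordinates $\{p, p^*\} \cap [m]$ form a subspace of dimension at least $m-2$. So with probability tending to $1$, for all $p \neq p^*$, the forms $\lambda_j$ with $j \in J(p,p^*)$ are linearly independent on this subspace. Fix such a choice.

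Let $a(j, \xi)$ be the tuple with entry $(\kappa_j(p), \xi_p)$ at $p$, entry $(\kappa_j(p), \xi_p + 1)$ at $p'$, and entry $(\kappa_j(u), 0)$ at $u$. Then $a(j,\xi)\tau_\gamma = a(j, \xi+\gamma)$. For $p \in [m]$, let $b_p$ be the tuple that is $(1,0)$ on the first $p$ couples and $(2,0)$ elsewhere. For $c \in \FF^s$, let $f_c$ take the value $1$ at all $b_p$ and at all $a(j,\xi)$ with $\lambda_j(\xi) = c_j$, and the value $0$ elsewhere. These $2^s$ functions are distinct.

Let $c, c' \in \FF^s$. If $I$ is a couple, then no $a(j,\xi)$ lies in $D_I$, so $f_c = f_{c'}$ on $D_I$. Otherwise, dropping primes from the elements of $I$ gives distinct $p, p^* \in P$, and $a(j,\xi) \in D_I$ only if $j \in J(p,p^*)$. Choose $\gamma$ in the above subspace with $\lambda_j(\gamma) = c_j + c'_j$ for all these $j$. Then $\tau_\gamma$ fixes $I$ pointwise, and $f_c^{\tau_\gamma} = f_{c'}$ on $D_I$. So the functions are strongly hypomorphic.

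Among the tuples with value $1$, the $b_p$ are the only ones without an entry of the form $(i,1)$, and they have different numbers of entries $(1,0)$. An equivalence between two of the functions therefore fixes every $b_p$, so it is one of the $2^m$ permutations $\tau_\gamma$. Hence the functions fall into at least $2^{s-m}$ equivalence classes.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $\cl{C}$ be the class of all functions from powers of $A$ to $B$, where $\card{A} = k \geq 2$ and $\card{B} \geq 2$. Then $r_{\cl{C}}(n) = 2^{\Theta(n)}$. More precisely,
\[
\frac{k}{12} - o(1) \leq \frac{\log r_{\cl{C}}(n)}{n} \leq (2k-2)\log\bigl(4ek(k-1)\bigr) + o(1).
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For $k \geq 4$, the lower bound follows from Proposition~\ref{prop:larger}. For $k \leq 3$, assume that $\{0,1\} \subseteq A \cap B$, and extend the functions of Proposition~\ref{prop:many} by the value $0$ outside $\{0,1\}^n$. This preserves nonequivalence and strong hypomorphism.
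\end{proof}

As $k$ grows, the two exponents differ by a factor of order $\log k$. We do not know whether this factor can be removed.

\section{Consequences for Sperner systems and hypergraphs}
\label{sec:hyper}

A monotone Boolean function is determined by its minimal true points, which form a Sperner system. Under this correspondence, equivalence and decks of functions become isomorphism and decks of Sperner systems~\cite[Section~2.6]{CLS}. Theorem~\ref{thm:main}, applied to the clone of monotone functions, therefore gives the following.

\begin{corollary}
For large $n$, the largest number of pairwise nonisomorphic Sperner systems over an $n$-element set that have the same deck lies between $2^{n/4 - o(n)}$ and $2^{9n}$.
\end{corollary}

It was observed in~\cite[Section~7]{CLS} that the pairs $\cl{M}^m_1$, $\cl{M}^m_2$ also have the same deck as hypergraphs, where deleting a vertex removes all edges through it. Our families have this property too.

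\begin{corollary}
There are $2^{n/4 - o(n)}$ pairwise nonisomorphic Sperner hypergraphs on a common set of $n$ vertices such that, for every vertex $v$, their subhypergraphs obtained by deleting $v$ are all isomorphic.
\end{corollary}

\begin{proof}
Take as edges the minimal true points of the functions of Proposition~\ref{prop:many}. The edges avoiding $v$ are the minimal true points of the restriction to $x_v = 0$. The permutations provided for the test $x_v = 0$ are thus the required isomorphisms.
\end{proof}

\end{document}
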